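\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cleveref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Size}{\mathbb{S}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\rec}{{\mathrm{rec}}}
\newcommand{\diff}{{\mathrm{diff}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstarto}{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
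\newtheorem{remark}[theorem]{Remark}

\title{Universal polyhedral approximation of normal currents and\\ weak-$\ast$ relaxation of the $h$-mass in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every normal $k$-current $T$ in $\R^d$ is the flat limit of polyhedral chains whose mass and boundary mass do not exceed those of $T$, and which recover the $h$-mass of both $T$ and $\partial T$ for all transportation costs $h$ at once.
In particular, relaxing the polyhedral $h$-mass with respect to flat convergence, or with respect to weak-$\ast$ convergence of currents and boundaries, gives the same functional in every dimension and codimension.
Marchese and Wirth had shown this equality for $k=1$.
We also prove the integral representation of the $h$-mass of flat chains with a diffuse part that was conjectured by Chambolle, Ferrari, and Merlet.
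\end{abstract}

\section{Introduction}

Energies that charge a subadditive function $h$ of the multiplicity of a current arise in branched transport \cite{Xi03,BeCaMo09,BrWi18} and, in higher dimensions, in size minimization and related Plateau problems \cite{DPHa03,ChFeMe21}.
They are explicit on polyhedral chains and are extended to other currents by relaxation.
Marchese and Wirth \cite{MaWi19} proved that on normal $1$-currents the relaxation under flat convergence equals the relaxation under weak-$\ast$ convergence of currents and their boundaries.
Their proof rests on Smirnov's decomposition into curves \cite{Sm93}, which has no analogue in general dimension.

For $k$-currents the closest results are the following.
Approximation by polyhedral chains with convergence of mass and boundary mass is classical \cite[4.2.24]{Fe69} and has recently been refined in \cite{BoRiTu26}; it gives no control of the $h$-mass when $h'(0)=\infty$.
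The flat relaxation on rectifiable currents was identified in \cite{Wh99b,CoDRMaSt17}, without control of the boundary.
Chambolle, Ferrari, and Merlet \cite{ChFeMe21} approximate in $h$-mass while preserving the boundary, for one fixed $h$ and provided that the boundary is already polyhedral.
In \cref{thm:main} we treat arbitrary normal currents, and we find one sequence that is optimal for every cost, on the current as well as on its boundary.
The rest of the introduction contains the definitions and precise statements.

All currents have real coefficients and compact support in $\R^d$, and our terminology follows \cite{Fe69}.
We write $\M$ for the mass and $\|X\|$ for the mass measure of $X$, we equip multivectors with the mass norm $|\cdot|$, and we set $0\cdot\infty=0$.
An \emph{$\eps$-diffeomorphism} is a $C^1$-diffeomorphism $f$ of $\R^d$ with $|f-\id|\leq\eps$ and $\Lip f,\Lip f^{-1}\leq1+\eps$.
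We fix a compact set $\Omega\subset\R^d$ which, for each $\eps>0$, is mapped into its interior by some $\eps$-diffeomorphism.
The closure of a bounded Lipschitz domain has this property (flow along a smooth inward field); see also \cref{rem:hypotheses}.

\begin{definition}[Costs of a flat chain]
\begin{enumerate}
\item
A function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$ is a \emph{transportation cost} if it is nondecreasing, subadditive, and lower semi-continuous.
We put $h'(0)=\sup_{m>0}h(m)/m$.
This is also the limit of $h(s)/s$ as $s\to0$, since $h(m)\leq\liminf_{s\to0}\lfloor m/s\rfloor h(s)$.
\item
For $\rho>0$ let $\F_\rho(X)=\inf\{\M(X_1)+\M(X_2)/\rho\mid X=X_1+\partial X_2\}$. The \emph{flat norm} is $\F=\F_1$.
\item
A flat $j$-chain $X$ of finite mass splits uniquely as $X=X^\rec+X^\diff$.
Here $X^\rec$ is a rectifiable current with multiplicity $\theta>0$ on a $j$-rectifiable set $\Sigma_X$, and $\|X^\diff\|$ vanishes on all sets of finite $\hd^j$-measure (see \cite[3.3.13, 4.1.20]{Fe69} and \cite{Si08}).
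We define
\begin{equation*}
\I_h(X)=\int_{\Sigma_X}h(\theta)\,\d\hd^j+h'(0)\,\M(X^\diff)\,.
\end{equation*}
For polyhedral $X$ this is the usual $h$-mass.
\item
The \emph{profile} of $X$ is the concave function $\varphi_X(t)=\I_{\min\{\cdot,t\}}(X)$, $t\in(0,\infty]$, so that $\varphi_X(\infty)=\M(X)$.
The \emph{size} $\Size(X)=\lim_{t\to0}\varphi_X(t)/t$ is $\hd^j(\Sigma_X)$ if $X$ is rectifiable and $\infty$ otherwise. It equals $\I_h(X)$ for $h=\mathbf 1_{(0,\infty)}$.
\item
The \emph{$h$-mass} of a flat chain $X$ and the \emph{weak-$\ast$ relaxation} at a normal current $T$ in $\Omega$ are
\begin{align*}
\M_h(X)&=\inf\left\{\liminf_{n\to\infty}\I_h(P_n)\,\middle|\,P_n\text{ polyhedral, }\F(P_n-X)\to0\right\},\\
\J_h(T)&=\inf\left\{\liminf_{n\to\infty}\I_h(P_n)\,\middle|\,P_n\text{ polyhedral in }\Omega,\ P_n\weakstarto T,\ \partial P_n\weakstarto\partial T\text{ as measures}\right\}.
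\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}[Known facts]\label{rem:facts}
We use the following without further comment.
\begin{enumerate}
\item
A flat chain $X$ of finite mass is a limit in mass of normal currents, and its restrictions to Borel sets are flat chains \cite[4.1.17]{Fe69}.
It is also a flat limit of polyhedral chains with masses tending to $\M(X)$, where the approximation can be carried out in any neighbourhood of $\spt X$ \cite[4.1.23]{Fe69}.
The flat norm of a polyhedral chain can be computed with polyhedral $X_1,X_2$ \cite[4.2.23]{Fe69}.
\item
Normal currents in a fixed ball with bounded mass and boundary mass form a flatly compact set \cite[4.2.17]{Fe69}. On such a set flat and weak-$\ast$ convergence agree.
\item
Let $h$ be lower semi-continuous with $h(0)=0$ and $h(|\cdot|)$ subadditive on $\R$.
Then $\M_h=\I_h$ on rectifiable currents.
Moreover, a flat chain of finite mass with $\M_{\sqrt{\cdot}}(X)<\infty$ is rectifiable.
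Both statements are proved in \cite{CoDRMaSt17}; see also \cite{Wh99b,Wh99}.
\item
The functionals $\I_h$ and $\M_h$ are subadditive, and $\M_h$ is flatly lower semi-continuous.
Hence items 1 and 3 give $\M_h\leq\I_h\leq h'(0)\M$.
We have $\I_h(g_\#X)\leq(\Lip g)^j\I_h(X)$ if $g$ is a $C^1$-diffeomorphism, or if $X$ is rectifiable and $g$ is Lipschitz.
\end{enumerate}
\end{remark}

Our main result is the following.

\begin{theorem}[Universal recovery sequence]\label{thm:main}
Let $1\leq k\leq d$ and let $T$ be a normal $k$-current in $\Omega$.
There are polyhedral $k$-chains $P_n$ in $\Omega$ with
\begin{equation*}
\F(P_n-T)\to0\,,\qquad\M(P_n)\leq\M(T)\,,\qquad\M(\partial P_n)\leq\M(\partial T)\,,
\end{equation*}
such that for every transportation cost $h$
\begin{equation*}
\I_h(P_n)\to\M_h(T)\qquad\text{and}\qquad\I_h(\partial P_n)\to\M_h(\partial T)\,.
\end{equation*}
\end{theorem}

The limits may be infinite, and no growth or continuity condition is imposed on $h$.
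Since $\M_h\leq\J_h$ by \cref{rem:facts}(2), we obtain at once the extension of the theorem of \cite{MaWi19} to all $k$.

\begin{corollary}[Equality of the two relaxations]
For every normal $k$-current $T$ in $\Omega$ and every transportation cost $h$ we have $\M_h(T)=\J_h(T)$.
\end{corollary}

The proof also requires an explicit formula for $\M_h$.
For $1$-currents it goes back to \cite{BrWi18}.
In general dimension it was conjectured in the introduction of \cite{ChFeMe21}, where the inequality $\M_h\leq\I_h$ is proved.

\begin{theorem}[Representation of the $h$-mass]\label{thm:representation}
Let $0\leq k\leq d$. Then $\M_h(T)=\I_h(T)$ for every flat $k$-chain $T$ of finite mass and every transportation cost $h$.
\end{theorem}

Both theorems are proved in \cref{sec:relaxation}.
The construction behind \cref{thm:main} involves only profiles and sizes and is contained in the next statement, which is proved in \cref{sec:lemma}.

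\begin{lemma}[Approximation with controlled profile]\label{thm:profile}
Let $T$ be a normal $k$-current in $\Omega$.
There is $\Lambda<\infty$ such that for every $\eps>0$ there is a polyhedral chain $P$ in $\Omega$ with $\F(P-T)\leq\eps$ for which both pairs $(X,X')=(T,P)$ and $(X,X')=(\partial T,\partial P)$ satisfy
\begin{equation*}
\mathrm{(a)}\ \ \varphi_{X'}\leq\varphi_X+\eps\,,\qquad
\mathrm{(b)}\ \ \varphi_{X'}\leq\Lambda\varphi_X\,,\qquad
\mathrm{(c)}\ \ \Size(X')\leq\Size(X)+\eps\,.
\end{equation*}
If $T$ is rectifiable, then in addition $\M(P-f_\#T)\leq\eps$ for some $\eps$-diffeomorphism $f$.
\end{lemma}

Estimate (b) will let us pass from the costs $\min\{\cdot,t\}$ to all costs by dominated convergence.
The hardest case is a rectifiable $T$ whose boundary has a diffuse part.
That part must be discretized without increasing its mass, and the homotopy used to do so must be cheap for every $h$ with $\I_h(T)<\infty$.

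\section{Proof of the main lemma}\label{sec:lemma}

The \emph{grid} is the cubical grid with vertex set $\rho\Z^d$, where $0<\rho\leq1$; its $d$-cubes $Q$ are taken half-open.
Unless stated otherwise, $C$ denotes constants depending only on $d$.
\emph{Near} means within distance $C\rho$, and $D^+$ is the closed $C\rho$-neighbourhood of a set $D$.
Expectation is denoted by $\Ex$.

We start with a variant of White's deformation \cite{Wh99b}, which intersects a chain with the cells of a randomly translated dual grid.
We move the vertices of the dual grid independently instead.

\begin{lemma}[Random deformation]\label{thm:deformation}
There is a random linear map $\Pi$, commuting with $\partial$, which assigns to each flat $j$-chain $X$ a chain $\Pi X=\sum_\sigma a_\sigma(X)\sigma$ on the $j$-faces of the grid and has the following properties.
\begin{enumerate}
\item
$\Pi X$ is supported near $\spt X$. The coefficients $a_\sigma(X)$ and $a_{\sigma'}(X)$ are independent unless $\sigma'$ is near $\sigma$.
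\item
$\Ex\,\M(\Pi X)\leq C\F_\rho(X)$. If $\M(X)<\infty$, then $\Ex|a_\sigma(X)|\leq C\rho^{-j}\|X\|(\sigma^+)$, and $\Ex\,\I_h(\Pi X)\leq C\I_h(X)$ for every transportation cost $h$.
\item
Consider a finite complex of convex cells of dimension less than $d$, each with diameter at most $\sqrt d\rho$ and at most $3d$ facets.
There is a random linear map $H$ from its chains to polyhedral chains with $X-\Pi X=\partial HX+H\partial X$.
For every $j$-cell $s$ the chain $Hs$ is supported near $s$, and $\I_h(H(bs))\leq C\rho^{j+1}h(|b|)$ for all $b\in\R$ and all $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide the dual grid barycentrically and displace its vertices by independent vectors, uniformly distributed in $[-\rho,\rho]^d$.
Let $\sigma^*$ be the image of the $(d-j)$-cell dual to $\sigma$ under the resulting piecewise affine map.
It is a sum of at most $C$ oriented simplices near $\sigma$.
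A given polyhedral chain $X$ is almost surely in general position with respect to all these simplices, and we let $a_\sigma(X)$ be the intersection number of $X$ and $\sigma^*$.
Orientations are chosen so that without displacement $\Pi$ would be the identity on grid chains.
The $\sigma^*$ satisfy the same boundary relations as the undisplaced dual cells, so $\partial\Pi=\Pi\partial$.
The piecewise affine map has degree one, so $\Pi$ maps a point to a $0$-chain of total weight one.

Let $s$ be a convex $j$-cell and $\Delta$ one of the simplices of $\sigma^*$.
For a fixed shape of $\Delta$, the translations for which $\Delta$ meets $s$ have volume at most $C\rho^{d-j}\hd^j(s)$.
Integrating over the shapes shows that $\Delta$ meets $s$ with probability at most $C\rho^{-j}\hd^j(s)$.
Since $a_\sigma(s)$ is an integer of modulus at most $C$, subadditivity gives $\Ex\,h(|a_\sigma(X)|)\leq C\rho^{-j}\I_h(X\restr\sigma^+)$ for polyhedral $X$.
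Summing over $\sigma$ yields $\Ex\,\I_h(\Pi X)\leq C\I_h(X)$.
Grid chains satisfy $\M(\partial Y)\leq2d\,\M(Y)/\rho$, so also $\Ex\,\M(\Pi X)\leq C\F_\rho(X)$.
Thus $\Pi$ extends by continuity to all flat chains, and item 1 persists.
The bound on $\Ex|a_\sigma(X)|$ follows by approximating $X\restr\sigma^+$ and the rest of $X$ separately.
Fatou's lemma gives $\Ex\,\I_h(\Pi X)\leq C\M_h(X)\leq C\I_h(X)$.

For item 3 we argue by induction on $j$.
The chain $s-\Pi s-H\partial s$ is an integer cycle near $s$ of mass at most $C\rho^j$, with total weight zero if $j=0$.
Let $Hs$ be the cone over it with vertex in $s$.
This is an integer chain of mass at most $C\rho^{j+1}$, so the bound on $\I_h$ follows from subadditivity.
\end{proof}

For a fixed polyhedral $j$-chain $X$ with $j<d$, we apply item 3 to the complex obtained by cutting a triangulation of $X$ along the grid.
An $i$-simplex is cut into $O(\rho^{-i})$ cells, hence
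\begin{equation}\label{eq:smallHomotopy}
\M(HX)+\Size(HX)+\M(H\partial X)+\Size(H\partial X)=O(\rho)\qquad\text{as }\rho\to0\,.
\end{equation}
Independence turns a bound on the expected profile into a bound for all $t$ at once.

\begin{lemma}[Maximal estimate]\label{thm:maximal}
Let $\varphi:(0,\infty]\to(0,\infty)$ be concave and nondecreasing.
There is $\Lambda$, depending only on $d$ and $\varphi$, such that for all $\rho\leq1$ and all flat chains $X$ with $\Ex\,\varphi_{\Pi X}\leq\varphi$, the inequality $\varphi_{\Pi X}\leq\Lambda\varphi$ holds on all of $(0,\infty]$ with probability at least $9/10$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\M(\Pi X)\leq\Lambda\varphi(1)$ except with probability $\varphi(\infty)/(\Lambda\varphi(1))$. This settles all $t\geq1$.
For $i\geq1$ let $b_i=2^i\varphi(1)$ and $I_i=\{t<1\mid b_i/2\leq\varphi(t)/t<b_i\}$. By concavity these intervals cover $(0,1)$.
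If $I_i\neq\emptyset$, then monotonicity in $t$ gives
\begin{equation*}
Z_i:=\sup_{t\in I_i}\frac{\varphi_{\Pi X}(t)}t=\sum_\sigma z_\sigma
\quad\text{with}\quad
z_\sigma=\rho^j\sup_{t\in I_i}\min\left\{\frac{|a_\sigma(X)|}t,1\right\}\in[0,1]\,,
\end{equation*}
and $\Ex Z_i\leq b_i$ by monotone convergence.
Each $z_\sigma$ is independent of all but $C$ of the others, so the variance of $Z_i$ is at most $C\sum_\sigma\Ex z_\sigma^2\leq Cb_i$.
If the desired inequality fails in $I_i$, then $Z_i>\Lambda b_i/2$.
For $\Lambda\geq4$ this has probability at most $C/(\Lambda^2b_i)$ by Chebyshev's inequality.
It remains to sum over $i$ and to take $\Lambda$ large.
\end{proof}

Next we show that a rectifiable current pays, in most cubes, for the amount of boundary it has there.
Let $B_Q$ be the ball of radius $3\sqrt d\rho$ concentric with $Q$.

\begin{lemma}[Boundary mass and local profile]\label{thm:density}
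There is $C_0=C_0(d)$ with the following property.
Let $T$ be a rectifiable normal $k$-current, let $\mu=\|\partial T\|$, and let $G_\rho$ be the union of the grid cubes $Q$ with
\begin{equation}\label{eq:good}
\rho^k\min\{t,\rho^{1-k}\mu(Q)\}\leq C_0\,\varphi_{T\restr B_Q}(t)\qquad\text{for all }t>0\,.
\end{equation}
Then $\mu(\R^d\setminus G_\rho)\to0$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Put $m=k-1$, write $\partial T=\xi\mu$ with $|\xi|=1$, and let $e(Q)=\min_\zeta\int_{B_Q}|\xi-\zeta|\,\d\mu$, the minimum being over constant $m$-vectors.
Approximating $\xi$ in $L^1(\mu)$ by continuous fields shows $\sum_Qe(Q)\to0$.
It therefore suffices to prove \eqref{eq:good} when $\mu(Q)>0$ and $e(Q)\leq c\mu(Q)$, for a small constant $c=c(d)$.
By scaling we may assume that $\rho=1$ and that $Q$ is centred at $0$.

The minimizer $\zeta$ satisfies $|\zeta|\geq1/2$.
Let $\tau$ maximize the Euclidean product $\langle\zeta,\tau\rangle$ among simple unit $m$-vectors, so that $\langle\zeta,\tau\rangle\geq1/C$.
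Choose orthonormal coordinates $(y,z)\in\R^m\times\R^{d-m}$ in which $\tau$ spans $\R^m$.
Rotating one $y$-direction towards one $z$-direction and using maximality, we see that all components of $\zeta$ with exactly one $z$-direction vanish.

Let $p(y,z)=(y,|z|^2)\in\R^k$, and let $g=g(y,s)\in L^1(\R^k)$ be the density of $p_\#T$.
Put $r=\sqrt d$ and $D=\{|y|<r,\ r^2<s<4r^2\}$.
As $p^{-1}(D)\subset B_Q$, the area formula and subadditivity give
\begin{equation}\label{eq:area}
\int_D\min\{t,|g|\}\leq C\varphi_{T\restr B_Q}(t)\,.
\end{equation}
Now we test the identity $\partial p_\#T=p_\#\partial T$.
Multiples of $\d y_1\wedge\dots\wedge\d y_m$ yield $\partial_sg=\pm p_\#(\langle\xi,\tau\rangle\mu)$.
Since $g=0$ for $s<0$, almost every $s\in(r^2,4r^2)$ satisfies
\begin{equation*}
\left|\int_{|y|<r}g(y,s)\,\d y\right|=\left|\int_{\{|y|<r,\,|z|^2<s\}}\langle\xi,\tau\rangle\,\d\mu\right|\geq\left(\frac1C-c\right)\mu(Q)\,.
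\end{equation*}
The pullbacks of the coordinate $m$-forms containing $\d s$ annihilate $\zeta$, so these forms yield $|\nabla_yg|(D)\leq Ce(Q)$.
By the Poincar\'e inequality in $y$, the function $g$ differs from its $y$-average by at most $Cc\mu(Q)$ in $L^1(D)$; for $m=0$ the difference is zero.
If $c$ is small, it follows that $|g|\geq\mu(Q)/C$ on half of $D$. Now \eqref{eq:area} implies \eqref{eq:good}.
\end{proof}

The following discretization does not increase mass, although it only acts at scale $\rho$.
It matters that the constants in item 2 do not depend on $\delta$.

\begin{lemma}[Discretization without loss of mass]\label{thm:discretization}
Let $Z$ be a flat $m$-chain of finite mass with $m<d$.
Let $G_\rho$ be Borel sets with $\|Z\|(\R^d\setminus G_\rho)\to0$, and put $\mu_\rho=\|Z\|\restr G_\rho$.
Given $\delta>0$, for all small $\rho$ we can write $Z=\sum_iY_i+\partial W+U$, where the sum is finite, each $Y_i$ is a chain on the $m$-faces of a rotated copy of the grid, $W$ is a flat chain of finite mass, and the following hold.
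\begin{enumerate}
\item
$\sum_i\M(Y_i)\leq\M(Z)$ and $\F_\rho(U)+\rho\sum_i\M(\partial Y_i)\leq\delta$.
\item
A ball of radius $\rho$ meets at most $C$ of the faces occurring in the $Y_i$, counted over all $i$.
The coefficient of a face $s$ has modulus at most $\rho^{-m}\mu_\rho(s^+)$.
For compact $D$ we have $\|W\|(D)\leq C\rho\mu_\rho(D^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=\xi\|Z\|$ and fix a small $\eta\in(0,1)$.
For a finite mass current $X$ let $X^\rho=X*\chi_\rho$, where $\chi_\rho$ is a standard mollifier supported in the ball of radius $\rho$.
Then $\rho\M(\partial X^\rho)\leq C\M(X)$.
If $X$ is a flat chain, then $\rho\M(\partial X^\rho)\to0$, by approximation in mass with normal currents.

\emph{Step 1: freezing the direction.}
For a unit $m$-vector $\zeta$ let $V_\zeta$ be the orthogonal complement of the kernel of the contraction $v\mapsto\zeta\restr v$, and let $\pi_\zeta$ be the orthogonal projection onto $V_\zeta$.
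Then $\zeta\in\bigwedge_mV_\zeta$, and $|\pi_\zeta v|\leq c_\zeta|\zeta\restr v|$ for some $c_\zeta\geq1$.
By the definition of the mass norm and Carath\'eodory's theorem, $\zeta$ is a convex combination of at most $C$ simple unit $m$-vectors.
Projecting these onto $V_\zeta$ gives
\begin{equation}\label{eq:simple}
\zeta=\sum_{n\leq C}b_n\tau_n\,,\qquad b_n\geq0\,,\quad\sum_nb_n\leq1\,,\quad\tau_n\in{\textstyle\bigwedge_m}V_\zeta\text{ simple and unit.}
\end{equation}
Cover the unit sphere by finitely many balls with centres $\zeta_l$ and radii $\eta/c_{\zeta_l}$.
Choose disjoint compact sets $D_l\subset\{|\xi-\zeta_l|<\eta/c_{\zeta_l}\}$ that carry all but $\eta$ of $\|Z\|$.
Put $\mu_l=\mu_\rho\restr D_l$ and $f_l=\mu_l*\chi_\rho$. Then
\begin{equation*}
\rho\int|\zeta_l\restr\nabla f_l|=\rho\M(\partial(\zeta_lf_l))\leq\rho\M(\partial(Z\restr D_l)^\rho)+C\M(Z\restr D_l-\zeta_l\mu_l)\leq\frac{C\eta}{c_{\zeta_l}}\|Z\|(D_l)+o(1)
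\end{equation*}
as $\rho\to0$, and therefore
\begin{equation}\label{eq:invariance}
\rho\sum_l\int|\pi_{\zeta_l}\nabla f_l|\leq C\eta\M(Z)+o(1)\,.
\end{equation}

\emph{Step 2: mollifying.}
Let $X=\sum_l\zeta_l\mu_l$, so that $\M(Z-X)\leq\eta(1+\M(Z))+o(1)$.
Averaging the homotopy formula for translations gives $N^\rho-N=\partial KN+K\partial N$ for normal currents $N$.
Here $K$ is the exterior convolution with an integrable vector field, supported in the ball of radius $\rho$ and of $L^1$-norm at most $\rho$.
In particular $KX$ is an integrable field, hence a flat chain \cite[4.1.18]{Fe69}, and $\|KX\|(D)\leq\rho\mu_\rho(D^+)$.
Choose a normal current $N$, independent of $\rho$, with $\M(Z-N)\leq\eta$. Then
\begin{equation*}
Z-X^\rho+\partial KX=(Z-N)+(N-X)^\rho-K\partial N+\partial K(X-N)\,,
\end{equation*}
and $\F_\rho$ of the right-hand side is at most $C\eta(1+\M(Z))+o(1)$.

\emph{Step 3: passing to faces.}
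By \eqref{eq:simple}, $X^\rho$ is a finite sum of terms $\tau_if$ with $f=b_nf_l$ and $\tau_i$ a simple unit $m$-vector in $V_{\zeta_l}$.
For one such term choose orthonormal coordinates $(y,z)$ in which $\tau_i$ spans the $y$-plane, and use the grid in these coordinates.
For each of its cubes $q\times q'\subset\R^m\times\R^{d-m}$ let $z_{q'}$ be the lowest corner of $q'$.
Give the face $q\times\{z_{q'}\}$ the orientation $\tau_i$ and the coefficient $\rho^{-m}\int_{q\times q'}f$.
This defines $Y_i$, and we have $\M(Y_i)=\int f$ and $\M(\partial Y_i)\leq C\int|\nabla_yf|$.

The current $\tau_if$ is the integral over $z$ of the currents with density $f(\cdot,z)$ on the planes $\R^m\times\{z\}$.
Translate each plane with $z\in q'$ to $\R^m\times\{z_{q'}\}$, and call the resulting current $Y_i'$.
The homotopy formula, integrated in $z$, gives $\tau_if-Y_i'=\partial W_i+U_i$ with $W_i$ normal and
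\begin{equation*}
\|W_i\|(D)\leq C\rho\int_{D^+}f\,,\qquad\M(U_i)\leq C\rho\int|\nabla_yf|\,.
\end{equation*}
The Poincar\'e inequality on each $q$ gives $\M(Y_i'-Y_i)\leq C\rho\int|\nabla_yf|$.

Set $W=\sum_iW_i-KX$.
Item 1 follows from Step 2 and \eqref{eq:invariance} if first $\eta$ and then $\rho$ is small.
For small $\rho$, a ball of radius $\rho$ is near at most one of the disjoint compact sets $D_l$, and each $l$ gives rise to at most $C$ indices $i$. This yields item 2.
\end{proof}

The rectifiable parts are handled by Federer's straightening.

\begin{lemma}[Straightening]\label{thm:straightening}
Let $T$ be a normal $k$-current in $\Omega$ and $\delta\in(0,1)$.
There is a $\delta$-diffeomorphism $f$ with $\spt f_\#T\subset\interior\Omega$ such that the following holds for $X=f_\#T$, $j=k$, and for $X=\partial f_\#T$, $j=k-1$.
There are a finite union $S\subset\interior\Omega$ of non-overlapping $j$-simplices and a polyhedral chain $A$ in $S$ with
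\begin{equation*}
\M(X^\rec-A)\leq\delta\,,\qquad\varphi_{X^\rec-A}\leq4\varphi_X\,.
\end{equation*}
If $\Size(X)<\infty$, then also $\hd^j(S)\leq\Size(X)+\delta$ and $\hd^j(\Sigma_X\setminus S)\leq\delta$.
\end{lemma}
\begin{proof}
By the assumption on $\Omega$ we may suppose $\spt T\subset\interior\Omega$.
We use \cite[4.2.19]{Fe69}: for an integer rectifiable current $I$ supported in an open set $O$ and for $\eta>0$, there are an $\eta$-diffeomorphism $f$, equal to the identity outside $O$, and an integer polyhedral chain in $O$ within mass distance $\eta$ of $f_\#I$. (In dimensions $0$ and $d$ one can take $f=\id$.)
If $I$ has unit multiplicity on a compact set $D$, then the support $S$ of that chain differs from $f(D)$ by a set of $\hd^j$-measure at most $\eta$.

Take for $D$ a large compact subset of $\Sigma_X$ of finite measure, and then let $\eta$ be small.
For any given $\delta'\in(0,1)$ we achieve, after replacing $X$ by its image,
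\begin{equation*}
\|X^\rec\|(\R^d\setminus S)\leq\delta'\,,\qquad\hd^j(S)\leq(1+\delta')\hd^j(S\cap\Sigma_X)\,,\qquad\hd^j(\Sigma_X\setminus S)\leq\delta'\ \text{ if }\Size(X)<\infty\,.
\end{equation*}
We do this first for the boundary, with $O=\interior\Omega$, and obtain a set $S'$.
Then we do it for the current itself, with $O=\interior\Omega\setminus S'$, which is possible because $\hd^k(S')=0$.
The second map fixes $S'$ pointwise. It thus preserves the middle inequality for the boundary and changes the other two by at most a factor $2^d$.

If $X^\rec=0$, take $S=\emptyset$ and $A=0$.
Otherwise $\Size(X)\geq\hd^j(S)/2$, so there is $t_0>0$ with $t\hd^j(S)\leq3\varphi_X(t)$ for $t\leq t_0$.
Approximating the multiplicity on $S$ in $L^1$, we choose $A$ with $\M(X^\rec\restr S-A)\leq\min\{\delta',\varphi_X(t_0)\}$. Then
\begin{equation*}
\varphi_{X^\rec-A}(t)\leq\varphi_X(t)+\min\{t\hd^j(S),\varphi_X(t_0)\}\leq4\varphi_X(t)\,,
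\end{equation*}
and the remaining claims hold if $\delta'$ is small.
\end{proof}

The last tool is used to control the size.

\begin{lemma}[Collapsing onto simplices]\label{thm:collapse}
Let $s_1,\dots,s_n$ be simplices of any dimensions and let $\delta>0$.
There are piecewise affine maps $g^r:\R^d\to\R^d$ with $\Lip g^r\leq1+\delta$ and $\sup|g^r-\id|=O(r)$ such that each point is fixed by $g^r$ for all sufficiently small $r$.
If $s_i$ has dimension $j$, the image of its $r$-neighbourhood has $\hd^j$-measure at most $(1+\delta)^j\hd^j(s_i)+O(r)$.
\end{lemma}
\begin{proof}
Fix $L>1$ with $(L/(L-1))^n\leq1+\delta$.
Let $\gamma_r$ be the odd continuous function that vanishes on $[0,r]$, is the identity on $[Lr,\infty)$, and is affine in between.
Put $r_i=(1+\sqrt d)^{i-1}r$.
In orthonormal coordinates $(y,z)$ in which $s_i$ spans the plane $\{z=0\}$, let $g_i$ apply $\gamma_{r_i}$ to each component of $z$.
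The map $g_{i-1}\circ\dots\circ g_1$ moves points by at most $\sqrt d(r_1+\dots+r_{i-1})=r_i-r$.
It thus sends the $r$-neighbourhood of $s_i$ into the $r_i$-neighbourhood, which $g_i$ maps into the $r_i$-neighbourhood of $s_i$ within its own plane.
Take $g^r=g_n\circ\dots\circ g_1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:profile}]
Assume $T\neq0$. We fix a small $\delta$ and then take $\rho$ small depending on $\delta$.
In this proof $C$ may also depend on $T$, but not on $\delta$ or $\rho$; terms $O(\rho)$ may depend on $\delta$.
If $X^\diff\neq0$, then (c) is void, and (b) follows from (a) because $\varphi_X\geq\M(X^\diff)$.
So (b) and (c) need only be checked when $X$ is rectifiable.

\emph{Step 1: decomposition.}
Let $\tilde T=f_\#T$ be given by \cref{thm:straightening}, with sets $S$ for $\tilde T$ and $S'$ for $\partial\tilde T$.
Approximating $\tilde T^\diff$ by \cref{rem:facts}(1), we obtain
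\begin{equation*}
\tilde T=A+E+\partial V\,,\qquad\partial\tilde T=A'+E'+Z\,,\qquad Z=(\partial\tilde T)^\diff\,,
\end{equation*}
with all chains supported in $\interior\Omega$, with $A,A'$ polyhedral, and with
\begin{equation}\label{eq:start}
\M(E)+\M(V)+\M(E')\leq C\delta\,,\qquad\varphi_A\leq\varphi_T+C\delta\,,\qquad\varphi_{A'}+\M(Z)\leq\varphi_{\partial T}+C\delta\,.
\end{equation}
Moreover $\spt A'\subset S'$ and $\varphi_{A'}+\varphi_{E'}\leq C\varphi_{\partial T}$.
If $T$ is rectifiable, then $V=0$, $\spt A\subset S$, and $\varphi_A+\varphi_E\leq C\varphi_T$.

Let $G_\rho$ be given by \cref{thm:density} for $\tilde T$ if $T$ is rectifiable, and let $G_\rho=\R^d$ otherwise.
By \cref{thm:discretization} we write $Z=Y+\partial W+U$ with $Y=\sum_iY_i$; all three terms vanish if $Z=0$.

\emph{Step 2: construction.}
We use $H$ for $A'$ and $\partial A$ as in \eqref{eq:smallHomotopy}, and for each $Y_i$ on its own grid.
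Abbreviate $HY=\sum_iHY_i$ and $H\partial Y=\sum_iH\partial Y_i$, and define the polyhedral chain
\begin{equation*}
P_0=A+\Pi(E-W)+HY+HA'-H\partial A\,.
\end{equation*}
Since $\partial(E-W)=(A'+Y-\partial A)+E'+U$, \cref{thm:deformation}(3) gives
\begin{equation*}
\partial P_0=A'+Y+\Pi(E'+U)-H\partial Y-H\partial A'\,.
\end{equation*}

\emph{Step 3: estimates.}
Put $w_Q=\rho^{1-k}\|Z\|(Q\cap G_\rho)$.
By \cref{thm:deformation}(2) and \cref{thm:discretization}(2), the expected modulus of a coefficient of $\Pi W$ is at most $C\sum w_Q$, the sum running over the cubes near the face in question.
The coefficients of the $Y_i$ obey the same bound.
By Jensen's inequality and \cref{thm:deformation}(3), both $\Ex\,\varphi_{\Pi W}(t)$ and $\varphi_{HY}(t)$ are at most
\begin{equation*}
C\rho^k\sum_Q\min\{t,w_Q\}\,.
\end{equation*}
This is at most $C\rho\M(Z)$ for all $t$.
If $T$ is rectifiable, it is also at most $C\varphi_T(t)$, by \eqref{eq:good} and the bounded overlap of the balls $B_Q$.
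Hence, by \cref{thm:deformation}(2), Markov's inequality, and \cref{thm:maximal}, each of the following five statements holds with probability at least $9/10$:
\begin{align*}
\M(\Pi(E-W))+\M(\Pi(E'+U))&\leq C\delta\,,\\
\varphi_{\Pi(E-W)}&\leq C\varphi_T&&\text{if $T$ is rectifiable,}\\
\varphi_{\Pi E'}&\leq C\varphi_{\partial T}\,,\\
\Size(\Pi(E\restr(\R^d\setminus S)))&\leq C\delta&&\text{if }\Size(T)<\infty\,,\\
\Size(\Pi(E'\restr(\R^d\setminus S')))&\leq C\delta&&\text{if }\Size(\partial T)<\infty\,.
\end{align*}
We fix an outcome for which all of them hold.

We have $\M(HY)=O(\rho)$ and $\M(H\partial Y)\leq C\rho\sum_i\M(\partial Y_i)\leq C\delta$. Together with \eqref{eq:smallHomotopy} this gives
\begin{equation*}
\M(P_0-A)+\M(\partial P_0-A'-Y)\leq C\delta\,.
\end{equation*}
By \eqref{eq:start} and $\M(Y)\leq\M(Z)$, both pairs satisfy (a) with $C\delta$ in place of $\eps$.
The homotopy formula for $f$ gives $\F(P_0-T)\leq C\delta$.

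By \eqref{eq:smallHomotopy} the profiles of $HA'$, $H\partial A$, and $H\partial A'$ are at most $O(\rho)\min\{1,t\}$, whereas $\varphi_X(t)\geq\varphi_X(1)\min\{1,t\}$ for every $X$.
Thus $\varphi_{P_0}\leq C\varphi_T$ if $T$ is rectifiable.
If $\partial T$ is rectifiable, then $\partial P_0=A'+\Pi E'-H\partial A'$, and so $\varphi_{\partial P_0}\leq C\varphi_{\partial T}$. (If $\partial T=0$, then $A'=E'=0$.)

\emph{Step 4: size.}
Let $N$ and $N'$ be the $r$-neighbourhoods of $S$ and $S'$, where $r=C\rho$ with $C$ large enough.
Suppose $\Size(T)<\infty$.
The chains $A$ and $\Pi(E\restr S)$ are supported in $N$.
Outside $N$, the chains $\Pi W$ and $HY$ are supported near cubes $Q$ with $w_Q>0$ and $B_Q\cap S=\emptyset$, and they have size at most $C\rho^k$ near each such cube.
Dividing \eqref{eq:good} by $t$ and letting $t\to0$ shows $\rho^k\leq C_0\hd^k(\Sigma_{\tilde T}\cap B_Q)$ for these cubes.
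Since $\hd^k(\Sigma_{\tilde T}\setminus S)\leq\delta$, we conclude that $\Size(P_0\restr(\R^d\setminus N))\leq C\delta$.
If $\Size(\partial T)<\infty$, the formula $\partial P_0=A'+\Pi E'-H\partial A'$ likewise gives $\Size(\partial P_0\restr(\R^d\setminus N'))\leq C\delta$.

Let $g=g^r$ be given by \cref{thm:collapse} for the simplices of $S$ and $S'$, and set $P=g_\#P_0$.
For small $\rho$ this is a polyhedral chain in $\Omega$ with $\F(P-P_0)=O(\rho)$.
Profiles grow at most by the factor $(1+\delta)^k$, so (a) and (b) persist.
If $\Size(T)<\infty$, then
\begin{equation*}
\Size(P)\leq\hd^k(g(N))+C\delta\leq(1+\delta)^k\hd^k(S)+C\delta\leq\Size(T)+C\delta\,,
\end{equation*}
and the same argument applies to $\partial P$. This is (c).
Finally, $\M(g_\#A-A)\to0$ as $\rho\to0$, because every point is eventually fixed.
For rectifiable $T$ we thus get $\M(P-\tilde T)\leq\M(g_\#(P_0-A))+\M(g_\#A-A)+\M(E)\leq C\delta$.
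It remains to choose $\delta$ with $C\delta\leq\eps$.
\end{proof}

\section{Relaxation of the polyhedral $h$-mass}\label{sec:relaxation}

We first prove \cref{thm:representation}, and then pass from profiles to general costs.
For the representation, monotonicity of $h$ is not needed. It suffices that
\begin{equation}\label{eq:general}
h\text{ is lower semi-continuous,}\quad h(0)=0\,,\quad h(|\cdot|)\text{ is subadditive on }\R\,,\quad\inf_{m\geq s}h(m)>0\text{ for all }s>0\,.
\end{equation}
This holds for all nonzero transportation costs and also for the costs considered in \cite{ChFeMe21}.

The point is to rule out that a diffuse chain can be approximated cheaply by concentrating large multiplicities on small sets.
For $k=1$ the multiplicity of an acyclic current is bounded by the mass of its boundary (see \cite{BrWi18}).
We replace this fact by the classical monotonicity formula for minimizers.

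\begin{lemma}[Lower bound for small boundaries]\label{thm:small}
Let $k\geq1$, let $h$ be Lipschitz and satisfy \eqref{eq:general}, and let $0<L'<L=h'(0)$.
There is $\kappa>0$ with the following property.
If $T$ is a normal $k$-current with $\partial T=\sum_ia_is_i$ for finitely many convex cells $s_i$, and if $\sum_i|a_i|\leq\kappa$, then $\M_h(T)\geq L'\,T(\omega)$ for every constant $k$-form $\omega$ of comass at most one.
\end{lemma}
\begin{proof}
Let $P_n\to T$ flatly with $P_n$ polyhedral, and write $T-P_n=U_n+\partial V_n$ with $\M(U_n)\to0$.
As $\partial U_n$ is polyhedral, \cref{thm:deformation} and \eqref{eq:smallHomotopy} provide polyhedral chains $D_n=\Pi U_n+H\partial U_n$ with $\partial D_n=\partial U_n$ and $\M(D_n)\to0$.
Then $\partial(P_n+D_n)=\partial T$ and $\I_h(P_n+D_n)\leq\I_h(P_n)+o(1)$.
So it suffices to show $\I_h(P)\geq L'\,T(\omega)$ for polyhedral $P$ with $\partial P=\partial T$.

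Let $h_\eta(m)=h(m)+\eta(m+\sqrt m)$, where $\eta>0$ is so small that $\sum_ih_\eta(|a_i|)\leq2L\kappa$.
Fix a closed ball containing $\spt P$.
By \cref{rem:facts}(2)--(4), $\I_{h_\eta}$ has a minimizer $R$ among the rectifiable currents in this ball with boundary $\partial T$.
For $x\in\spt R$ let $e(r)=\I_{h_\eta}(R\restr B_r(x))$, and let $d_i$ be the distance from $x$ to the plane of $s_i$.
For almost every $r$ the boundary of $R\restr B_r(x)$ consists of a slice of cost at most $e'(r)$ and of $\partial T\restr B_r(x)$.
Comparing with the cone over this boundary with vertex $x$, we get
\begin{equation*}
k\,e(r)\leq r\,e'(r)+C\sum_ih_\eta(|a_i|)\,d_i\,r^{k-1}\mathbf 1_{\{r>d_i\}}\,.
\end{equation*}
Thus $(e(r)/r^k)'\geq-C\sum_ih_\eta(|a_i|)d_ir^{-2}\mathbf 1_{\{r>d_i\}}$ almost everywhere.
Since $e$ is nondecreasing and bounded, integration from $r$ to $\infty$ gives $e(r)/r^k\leq CL\kappa$.
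Letting $r\to0$ shows that the multiplicity of $R$ satisfies $h(\theta)\leq CL\kappa$ almost everywhere.

Choose $s>0$ with $h(m)\geq L'm$ on $[0,s]$.
By \eqref{eq:general} we have $\theta\leq s$ if $\kappa$ is small. Then
\begin{equation*}
\I_{h_\eta}(P)\geq\I_h(R)\geq L'\M(R)\geq L'R(\omega)=L'\,T(\omega)\,,
\end{equation*}
because $\omega$ is exact. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:representation}]
We show $\M_h(T)\geq\I_h(T)$ under \eqref{eq:general}.
The Lipschitz functions $h^\ell(m)=\inf_{s\in\R}\{h(|s|)+\ell|m-s|\}$ satisfy \eqref{eq:general} and increase to $h$ as $\ell\to\infty$, and $\I_{h^\ell}(T)\to\I_h(T)$.
So we may assume that $h$ is Lipschitz, with $L=h'(0)$.
Then $\M_h$ and $\I_h$ are continuous in mass, and we may assume that $T$ is normal.

Take polyhedral $P_n$ with $\I_h(P_n)\to\M_h(T)$ and $\sum_n\F(P_n-T)<\infty$.
Along a subsequence, the measures $D\mapsto\I_h(P_n\restr D)$ converge weakly-$\ast$ to some $\nu$ with $\nu(\R^d)\leq\M_h(T)$.
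Let $Q_r$ be the closed cube with centre $x$ and side $2r$.
By slicing, $P_n\restr Q_r\to T\restr Q_r$ flatly for each $x$ and almost every $r$. For such $r$,
\begin{equation}\label{eq:local}
\nu(Q_r)\geq\M_h(T\restr Q_r)\,.
\end{equation}
By \cref{rem:facts}(3) the right-hand side is at least $\I_h(T^\rec\restr Q_r)-L\|T^\diff\|(Q_r)$.
Differentiation of measures gives $\nu\restr\Sigma_T\geq h(\theta)\hd^k\restr\Sigma_T$.
It remains to show that $\d\nu/\d\|T\|\geq L$ holds $\|T^\diff\|$-almost everywhere.

Put $w(r)=\|T\|(Q_r)$.
For $\|T^\diff\|$-almost every $x$, the derivative $\d\nu/\d\|T\|(x)$ exists, $x$ is a Lebesgue point of the orientation of $T$, and
\begin{equation*}
w(r)=o(r^k)\,,\qquad\|\partial T\|(Q_r)=O(w(r))\,,\qquad\liminf_{r\to0}w(r)/r^d>0\,.
\end{equation*}
The first property holds because the points of positive upper $k$-density form a set of $\sigma$-finite $\hd^k$-measure.
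Fix such an $x$, a number $L'<L$, and a constant form $\omega$ of comass one with $(T\restr Q_r)(\omega)=(1-o(1))w(r)$.
If $k=0$, then $\M_h(T\restr Q_r)\geq h(|(T\restr Q_r)(\omega)|)\geq(L'-o(1))w(r)$, and we are done.

Let $k\geq1$.
We cannot have $rw'(r)>(d+1)w(r)$ for almost all small $r$, since this would give $w(r)=O(r^{d+1})$.
So there are arbitrarily small $r$ which satisfy \eqref{eq:local} and
\begin{equation*}
\M(\partial(T\restr Q_r))\leq w'(r)+\|\partial T\|(Q_r)\leq(d+2)w(r)/r\,.
\end{equation*}
Fix $\delta>0$.
The deformation theorem \cite[4.2.9]{Fe69} with mesh $\delta r$ gives $\partial(T\restr Q_r)=\sum_ia_is_i+\partial W$, where the $s_i$ are grid faces and
\begin{equation*}
\M(W)\leq C\delta w(r)\,,\qquad\sum_i|a_i|\leq C\delta^{1-k}w(r)/r^k\,.
\end{equation*}
The last expression tends to zero with $r$, so \cref{thm:small} applies to $T\restr Q_r-W$ for small $r$. Hence
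\begin{equation*}
\nu(Q_r)\geq\M_h(T\restr Q_r-W)-L\M(W)\geq(L'-o(1)-CL\delta)\,w(r)\,.
\end{equation*}
Let $r\to0$, then $\delta\to0$ and $L'\to L$.
\end{proof}

A transportation cost may jump, so multiplicities have to be approximated from below.
A slight reduction of all multiplicities achieves this for all $h$ at once.

\begin{lemma}[From profiles to all costs]\label{thm:allCosts}
Let $X$ be a flat $j$-chain of finite mass and let $X_n$ be rectifiable $j$-currents.
Suppose that $\varphi_{X_n}\to\varphi_X$ pointwise on $(0,\infty]$, that $\varphi_{X_n}\leq\Lambda\varphi_X$, and that $\limsup_n\Size(X_n)\leq\Size(X)$.
Then there are $\lambda_n\in(0,1]$ with $\lambda_n\to1$ such that $\limsup_n\I_h(\lambda_nX_n)\leq\I_h(X)$ for every transportation cost $h$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the image of $\hd^j\restr\Sigma_X$ under the multiplicity function, a measure on $(0,\infty)$, and define $\alpha_n$ likewise for $X_n$.
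Then $\varphi_X(t)=\M(X^\diff)+\int_0^t\alpha((s,\infty))\,\d s$.
Convergence of the concave functions $\varphi_{X_n}$ implies $\alpha_n((s,\infty))\to\alpha((s,\infty))$ whenever $s>0$ is not an atom of $\alpha$.
It follows that $\limsup_n\alpha_n((s/\lambda,\infty))\leq\alpha((s,\infty))$ for all $s>0$ and $\lambda<1$.
A diagonal argument over the countably many atoms gives $\lambda_n\to1$ with
\begin{equation}\label{eq:tails}
\limsup_n\alpha_n((s/\lambda_n,\infty))\leq\alpha((s,\infty))\qquad\text{for all }s>0\,.
\end{equation}

Now let $\I_h(X)<\infty$, and let $\hat h$ be the least concave majorant of $h$.
From $h(s)\leq(1+s/m)h(m)$ and $h(s)\leq h'(0)s$ we get $h\leq\hat h\leq2h$ and $\hat h'(0)=h'(0)$.
There is a measure $\gamma\geq0$ on $(0,\infty]$ with $\hat h(m)=\hat h(0+)+\int\min\{m,t\}\,\d\gamma(t)$ for $m>0$. Thus
\begin{equation*}
\I_{\hat h}(X)=\hat h(0+)\Size(X)+\int\varphi_X\,\d\gamma<\infty\,,
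\end{equation*}
and the same formula holds for $X_n$.
By dominated convergence, $\limsup_n\I_{\hat h}(X_n)\leq\I_{\hat h}(X)$.

Let $I=(a,b]$, where $0<a<b$ are not atoms of $\alpha$.
Then $\int_I\hat h\,\d\alpha_n\to\int_I\hat h\,\d\alpha$.
The superlevel sets of $h$ are open half-lines, so \eqref{eq:tails} and the layer cake formula give $\limsup_n\int_Ih(\lambda_nm)\,\d\alpha_n(m)\leq\int_Ih\,\d\alpha$.
Estimating $h(\lambda_nm)\leq\hat h(m)$ outside $I$, we obtain
\begin{equation*}
\limsup_n\I_h(\lambda_nX_n)\leq\int_Ih\,\d\alpha+\I_{\hat h}(X)-\int_I\hat h\,\d\alpha\,.
\end{equation*}
The right-hand side tends to $\I_h(X)$ as $a\to0$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $\tilde P_n$ be given by \cref{thm:profile} with $\eps=1/n$.
By (a) and \cref{thm:representation} we have $\varphi_{\tilde P_n}\to\varphi_T$ and $\varphi_{\partial\tilde P_n}\to\varphi_{\partial T}$ pointwise.
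By (b) and (c), \cref{thm:allCosts} applies to both sequences.
Let $\lambda_n$ be the minimum of the two resulting factors and of the ratios $\M(T)/\M(\tilde P_n)$ and $\M(\partial T)/\M(\partial\tilde P_n)$, omitting a ratio whose denominator vanishes.
Since (b) forces $\partial\tilde P_n=0$ when $\partial T=0$, we have $\lambda_n\to1$.
The chains $P_n=\lambda_n\tilde P_n$ converge flatly to $T$ and obey the two mass bounds.
For every transportation cost $h$, monotonicity and \cref{thm:representation} give
\begin{equation*}
\M_h(T)\leq\liminf_n\I_h(P_n)\leq\limsup_n\I_h(P_n)\leq\I_h(T)=\M_h(T)\,,
\end{equation*}
and the same chain of inequalities holds for the boundaries.
\end{proof}

\section{Consequences}

\Cref{thm:main} shows that an energy on the current and an energy on its boundary can be relaxed independently, however different the two costs are.

\begin{corollary}[Energies with a boundary term]
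Let $h$ and $g$ be transportation costs.
On normal currents in $\Omega$, the relaxation of $P\mapsto\I_h(P)+\I_g(\partial P)$ from polyhedral chains in $\Omega$ is $T\mapsto\I_h(T)+\I_g(\partial T)$.
This holds for flat convergence and for weak-$\ast$ convergence of currents and boundaries.
\end{corollary}

The main tool in \cite{MaWi19} is the approximation in mass of rectifiable $1$-currents by currents with polyhedral boundary. It has a counterpart in every dimension.

\begin{theorem}[Approximation in mass with polyhedral boundary]
Let $T$ be a rectifiable normal $k$-current in $\R^d$.
There are rectifiable currents $T_n$ with polyhedral boundary such that $\M(T_n-T)\to0$, $\M(T_n)\leq\M(T)$, and $\M(\partial T_n)\leq\M(\partial T)$, and such that $\M_h(T_n)\to\M_h(T)$ and $\M_h(\partial T_n)\to\M_h(\partial T)$ for every transportation cost $h$.
\end{theorem}
\begin{proof}
Assume $T\neq0$, let $\Omega$ be a large ball, and take $P$ and $f$ from \cref{thm:profile}.
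Then $R=(f^{-1})_\#P$ satisfies $\M(R-T)\leq(1+\eps)^k\eps$.
Let $F$ be the piecewise affine interpolation of $f^{-1}$ on a fine periodic triangulation, so that $\Lip F\leq1+2\eps$ on $\Omega$.
The affine homotopy from $f^{-1}$ to $F$, applied to $\partial P$, gives a rectifiable current $D$ with $\partial(R+D)=F_\#\partial P$, which is polyhedral.
The mass and size of $D$ tend to zero with the mesh, so we may assume $\varphi_D\leq\eps\varphi_T$ and $\Size(D)\leq\eps$.
Hence $R+D$ satisfies (a)--(c) in place of $P$, with $\eps$ and $\Lambda$ multiplied by a constant depending on $T$.
We conclude as in the proof of \cref{thm:main}, using the lower semi-continuity of $\M_h=\I_h$.
\end{proof}

We close with the role of the hypotheses and with what is not proved here.

\begin{remark}[On the hypotheses]\label{rem:hypotheses}
\begin{enumerate}
\item
Without monotonicity of the costs no universal sequence exists.
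Let $T$ have multiplicity $1+x$ on $[0,1]\subset\R$, and let polyhedral $P_n$ converge flatly to $T$.
Choose a compact set $D\subset[1,2]$ of positive length that avoids the countably many multiplicities of the $P_n$.
Let $h(0)=0$, $h=1$ on $D$, and $h=2$ elsewhere.
Then $h$ satisfies \eqref{eq:general}, but $\liminf_n\I_h(P_n)=2\liminf_n\Size(P_n)\geq2>\M_h(T)$.
\item
Some condition on $\Omega$ is needed in \cref{thm:main}.
Let $\Omega$ be the closed region between two internally tangent circles, and let $T$ be the inner circle.
No segment in $\Omega$ contains the point of tangency.
So the angle form around the centre of $T$ vanishes on all polyhedral cycles in $\Omega$, but not on $T$.
No condition on $\partial\Omega$ is stated in \cite{MaWi19}. However, the result of \cite{ChFeMe21} used there places the approximating chains only in a neighbourhood of the support.
In that sense our results need no condition either, since every neighbourhood of a compact set contains an admissible $\Omega$ around it.
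\item
For the mass we obtain inequalities and for general $h$ only convergence.
We do not know whether one can also achieve $\I_h(P_n)\leq\M_h(T)$ for all $n$ and all $h$.
For $k=1$ such an inequality is proved in \cite{MaWi19} for approximations with polyhedral boundary, which need not be polyhedral themselves.
\end{enumerate}
\end{remark}

\end{document}
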